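\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

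\title{Ray class invariants of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a number field and $B$ a positive number. We prove that if
a modulus is prime to a certain integer depending only on $K$ and $B$,
then every number of Weil height at most $B$ in its ray class field
lies in the part of $K^\ab$ which comes from complex multiplication.
This gives a converse to Kronecker's Jugendtraum: the ray class fields
of $K$ have generators of bounded height if and only if $K$ is $\Q$ or
an imaginary quadratic field. It also gives the Northcott property for
every $\Z_\ell$-extension which does not come from complex
multiplication.
\end{abstract}

\section*{Introduction}

Let $K$ be a number field, $K^\ab$ its maximal abelian extension and
$h$ the absolute logarithmic Weil height. We write $K_\f$ for the ray
class field of a modulus $\f$, and $K_{(N)}$ when $\f=N\OO_K$. For
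imaginary quadratic $K$, Hasse (\cite{Hasse}) generated $K_{(N)}$ by a
singular modulus and a division value of the Weber function. Much later
work has tried to make the generators few and small. Ramachandra
(\cite{Ramachandra}) found a single but complicated generator, Schertz
(\cite{Schertz}) proposed a simple one, and Jung-Koo-Shin
(\cite{J-K-S}) proved that one singular value of a Siegel function
suffices for $K_{(N)}$ when $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$. By
Morton (\cite{Morton}, see also \cite{J-K-S2}) the Weber value alone
also suffices.
\par
The Weber values, like the numbers $2\cos(2\pi/N)$ over $\Q$, are small
in a strong sense. They are coordinates of torsion points on one fixed
curve, so their heights are bounded independently of $N$. For some other
base fields explicit generators are now available, for instance by
Dasgupta-Kakde (\cite{D-K}), and Radchenko-Wheeler (\cite{R-W}) proved
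that the Stark-Shintani invariants of real quadratic fields are
algebraic. One may ask whether any generators over such fields can have
bounded height. They would if Hilbert's twelfth problem could be solved
by the torsion points of a fixed abelian variety, or by the preperiodic
points of a fixed polarized endomorphism. A related question on schemes
with commuting Frobenius lifts was raised by Borger-de Smit
(\cite{B-S}).
\par
Earlier results on heights in abelian extensions do not decide this.
Amoroso-Dvornicich (\cite{A-D}) and Amoroso-Zannier (\cite{A-Z}) showed
that the height has a gap above zero in $K^\ab$. Bombieri-Zannier
(\cite{B-Z}) proved that an abelian extension of bounded exponent has the
\textit{Northcott property}, that is, finitely many elements of any
bounded height. Silverman's bound (\cite{Silverman}) forces a generator
to be large only when the degree is small compared with the logarithm of
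the root discriminant. Loxton (\cite{Loxton}) and Dvornicich-Zannier
(\cite{D-Z}) described the integers of bounded house in the cyclotomic
closure of $K$. Recently Ferraguti-Pagano (\cite{F-P}) and Ji-Song-Xie
(\cite{J-S-X}) studied abelian points of a dynamical system which is
given in advance.
\par
Let $T$ be the identity component of the Zariski closure of $\OO_K^*$ in
$\Res_{K/\Q}\mathbb{G}_m$, and let $T(\widehat{\Z})$ be the group of its
finite adelic points which lie in $\widehat{\OO}_K^*$. It acts on $K^\ab$
through the Artin map, and we put
\begin{equation*}
K^\cm=\textrm{the fixed field of}~T(\widehat{\Z}).
\end{equation*}
The characters of $\Res_{K/\Q}\mathbb{G}_m$ which are trivial on $T$ are
the infinity types of the algebraic Hecke characters of $K$
(\cite[Chapter II]{Serre}). For this reason we regard $K^\cm$ as the part
of $K^\ab$ which comes from complex multiplication. If $K$ has no CM
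subfield, then $T$ is the torus of norm one, and class field theory gives
\begin{equation}\label{nocm}
K^\cm=H^+\Q^\ab,
\end{equation}
where $H^+$ is the narrow Hilbert class field of $K$.
\par
We shall prove that for every $B$ there is a positive integer $N_0$ such
that
\begin{equation*}
\{\alpha\in K_\f~;~h(\alpha)\leq B\}\subset K^\cm
\quad\textrm{for every modulus $\f$ prime to $N_0$}
\end{equation*}
(Theorem \ref{main}). Hence the fields $K_{(N)}$ have generators of
bounded height only if $K$ is $\Q$ or imaginary quadratic (Theorem
\ref{converse}), and a $\Z_\ell$-extension of $K$ not contained in
$K^\cm$ has the Northcott property (Corollary \ref{northcott}). The
integer $N_0$ is not effective, and we have not been able to treat all
moduli at once (Remark \ref{limits}).
\par
The proof builds a dynamical system out of the numbers themselves. We
regard a sequence of abelian numbers of bounded height as one element $x$
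of an ultraproduct, as in the theory of globally valued fields
(\cite{GVF}). Frobenius congruences, which have been used to bound heights
since Dobrowolski (\cite{Dobrowolski}), are summed over many primes in
$\S$1. In $\S\S$2--3 we deduce that the Frobenius conjugates of $x$
generate a finitely generated field; the valuations used in $\S$2 were
suggested by Bieri-Groves (\cite{B-G}). In $\S$4 the Frobenius elements
become Frobenius lifts on a model of this field. In $\S$5 their
derivatives at a fixed point form an abelian $\ell$-adic representation,
to which we apply transcendence theory in the manner of Serre, Waldschmidt
and Henniart (\cite{Serre}, \cite{Waldschmidt}, \cite{Henniart}).

\section{Fields of sequences of bounded height}

We begin by attaching a field to a sequence of abelian numbers, and we
prove two inequalities for the action of Frobenius elements on it.
\par
Throughout $\S\S$1--5 we fix $B\geq1$, a set $\Sigma$ of prime numbers of
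natural density one, and a sequence $\alpha_n\in K^\ab$ with
$h(\alpha_n)\leq B$. We assume that for each $q\in\Sigma$ the extension
$K(\alpha_n)/K$ is unramified above $q$ when $n$ is large. We fix a
nonprincipal ultrafilter on the indices, and say that a statement holds
\textit{for most $n$} if it holds on a member of it.
\par
Let $\F$ be the field of sequences $a=(a_n)$ of bounded height with
$a_n\in K(\alpha_n)$, two sequences being identified if they agree for most
$n$. We let $h(a)$ be the limit of $h(a_n)$, and put $x=(\alpha_n)$. An
element of $\F$ which is algebraic over $K$ is constant for most $n$. Our
goal, Proposition \ref{fixed}, is trivial if $x$ is algebraic, so we assume
that $x$ is transcendental over $K$.
\par
Set
\begin{equation*}
g=[K:\Q],\quad C=512g,\quad W_0=41CB,\quad Q_0=e^{6(W_0+1)}.
\end{equation*}
A prime $\q$ of $K$ is \textit{admissible} if it has degree one, is
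unramified over $\Q$, and its norm lies in $\Sigma$ and is at least $Q_0$.
We write $q$, $p$ for the norms of $\q$, $\p$. The \textit{weight} of a set
$P$ of admissible primes is
\begin{equation*}
W(P)=\sum_{\q\in P}(\log q)/q.
\end{equation*}
By the prime ideal theorem, the admissible primes with $t\leq q\leq At$
have weight $\log A+o(1)$ as $t\to\infty$.
\par
The Frobenius elements $\sigma_\q$ of admissible primes are commuting
automorphisms of $\F$ which preserve $h$. We define $\sigma_\m$ by
multiplicativity for each fractional ideal $\m$ composed of admissible
primes, and put $x_\m=\sigma_\m x$. For a valuation $v$ above $\q$,
normalized by $|q|_v=1/q$, let
$\|a,b\|_v=|a-b|_v/(\max(1,|a|_v)\max(1,|b|_v))$. Then
\begin{equation}\label{frob}
\|\sigma_\q^ja,~a^{q^j}\|_v\leq1/q\qquad(a\in\F,~j\geq1,~v\mid\q).
\end{equation}
An inequality of this kind is understood to hold for most $n$, at all
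places $v$ of $K(\alpha_n)$ above $\q$.
\par
For $a\in\F$ let $[a]$ be the class $a^*\OO_{\mathbb{P}^1}(1)$ on any
projective model, of a finitely generated subfield of $\F$, on which $a$ is
a morphism. It is nef, and $[a]^2=0$. For rational linear combinations of
such classes we write $A\preceq A'$ if a positive multiple of $A'-A$ is
effective on some model. A \textit{polarization} is a formal sum
$H=\sum w_i[a_i]$ with rational $w_i>0$ such that the field
$K(H)=K(a_1,\ldots,a_r)$ has transcendence degree $d\geq1$. We put
\begin{equation*}
h(H)=\sum w_ih(a_i),\qquad s_H(y)=d\,\frac{[y]\cdot H^{d-1}}{H^d}
\end{equation*}
if $y$ is algebraic over $K(H)$, and $s_H(y)=\infty$ otherwise. We extend
$s_H$ additively, so that $s_H(H)=d$. Note that $s_H(y)>0$ if $y$ is
transcendental over $K$.

\begin{proposition}\label{nef}
Let $A$, $A'$ be positive combinations of classes of functions algebraic
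over $K(H)$, and let $y$, $z$ be such functions.
\begin{itemize}
\item[(i)] $s_H(a_i)\leq1/w_i$. If $A\preceq A'$, then
$s_H(A)\leq s_H(A')$.
\item[(ii)] $\mathrm{vol}(H-tA)\geq(1-ts_H(A))H^d$ for $t>0$. In particular
$A\preceq tH$ if $t>s_H(A)$.
\item[(iii)] $d(d-1)\,[y]\cdot[z]\cdot H^{d-2}\leq2s_H(y)s_H(z)H^d$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) holds because the classes are nef and $[a_i]^2=0$. Part (ii) is
Siu's inequality (\cite[Theorem 2.2.15 and Example 2.2.33]{Lazarsfeld}).
Part (iii) is the Hodge inequality (\cite[Theorem 1.6.1]{Lazarsfeld}) for
$[y]+t[z]$ with the best choice of $t$.
\end{proof}

Let $G\subset\F^*$ be a nonempty finite set, $h(G)$ the height of the
projective point which it defines, and $R$ its $K$-span. For admissible
$\q$ let $M_\q$ be its span over the local ring of $\q$, and put
\begin{equation*}
L_\q=\{f\in R~;~|f|_v\leq\max_{b\in G}|b|_v~\textrm{for}~v\mid\q\},\qquad
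\nu_\q=\mathrm{length}(L_\q/M_\q).
\end{equation*}

\begin{lemma}\label{det}
If $D=\dim R$, then $\sum_\q\nu_\q\log q\leq gD(h(G)+\log D)$.
\end{lemma}
\begin{proof}
Choose a basis $b_1,\ldots,b_D\in G$. Its $n$-th components are linearly
independent over $K$ for most $n$. Indeed, Cramer's rule applied to their
conjugates would otherwise give relations of bounded height, and these are
finite in number. So there are $\tau_1,\ldots,\tau_D\in\Gal(K^\ab/K)$ with
$\delta=\det(\tau_jb_{i,n})\neq0$. At every place, $|\delta|_v$ is at most
$\prod_j\max_G|\tau_jb_n|_v$, with an extra factor $D!$ if $v$ is infinite.
Take finitely many $\q$, and for each a lattice between $M_\q$ and $L_\q$
which contains $M_\q$ with colength $\nu$. Changing to a basis of this
lattice, we improve the bound at $v\mid\q$ by the factor $q^{-\nu}$. Now
apply the product formula.
\end{proof}

\begin{lemma}\label{ineq}
Let $H$ be a polarization and $s=s_H$. Let $y$ be transcendental over $K$
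and algebraic over $K(H)$, with $h(y)\leq B$.
\begin{itemize}
\item[(i)] If $\varepsilon\in(0,1/2]$ is rational and $P$ is a finite set
with $W(P)>C\varepsilon^{-3}(B+s(y)h(H))$, then
$s(\sigma_\q y)\geq(1-\varepsilon)qs(y)$ for some $\q\in P$.
\item[(ii)] If $Q=q^j$ and $\log q>C(B+Qs(y)h(H))$, then
$s(\sigma_\q^jy)\leq4Qs(y)$. In particular $\sigma_\q^jy$ is algebraic over
$K(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $y$ and the conjugates in question occur among the
$a_i$, by adding them with a weight $\eta$ which tends to zero. A conjugate
$z$ which is transcendental over $K(H)$ causes no trouble. In (i) there is
then nothing to prove. In (ii) we get $s(z)=1/\eta$ with $s(y)$ unchanged,
so the bound excludes this case.
\par
For $\bk\in\mathbb{N}^r$ let $G$ consist of the monomials of degree at most
$k_i$ in each $a_i$. Write $D(\bk)$, $M(\bk)$, $L(\bk)$, $\nu_\q(\bk)$ for
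the objects above. When all $k_i$ are large, $M(\bk)$ is the module of
sections of $\OO(\bk)$ on the closure of $(a_1,\ldots,a_r)$ in
$(\mathbb{P}^1)^r$ over the local ring of $\q$. Moreover $D(\bk)$ is a
polynomial with leading form $V(\bk)/d!$, where
$V(\bk)=(\sum k_i[a_i])^d$ has degree at most one in each $k_i$.
\par
Let $z=\sigma_\q^jy$, let $(a,m,b,m')$ be either $(y,Q,z,1)$ or
$(z,1,y,Q)$, and let $e_a$, $e_b$ be the unit vectors belonging to $a$,
$b$. By Serre's vanishing theorem the Koszul complex
\begin{equation*}
0\longrightarrow M(\bk-me_a)\longrightarrow M(\bk)^2\longrightarrow
M(\bk+me_a)\longrightarrow0,
\end{equation*}
whose second map is $(f_0,f_1)\mapsto f_0+f_1a^m$, is exact. It follows from
the definition of $L$ that the same complex for $L$ is exact except on the
right. Hence the second difference
\begin{equation*}
\nu_\q(\bk+me_a)-2\nu_\q(\bk)+\nu_\q(\bk-me_a)
\end{equation*}
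is the length of the cokernel of $L(\bk)^2\to L(\bk+me_a)$. By (\ref{frob}),
$f_0+f_1a^m$ lies in $qL(\bk+me_a)$ if and only if $f_0+f_1b^{m'}$ lies in
$qL(\bk+m'e_b)$. So the image modulo $q$ has dimension at most
$D(\bk+m'e_b)$, and the second difference is at least
$D(\bk+me_a)-D(\bk+m'e_b)$.
\par
Let $u>0$ be rational, and let $k$ be large and sufficiently divisible. For
$\bk=kw+ie_a$ with $0\leq i\leq ku$, Proposition \ref{nef}(iii) shows that
this lower bound is at least $(\kappa_\q-o(1))V(w)k^{d-1}/d!$, where
\begin{equation*}
\kappa_\q=ms(a)-m's(b)(1+2us(a)).
\end{equation*}
Since $\nu_\q\geq0$, summation gives
\begin{equation*}
\nu_\q(kw)+\nu_\q(kw+kue_a)\geq(ku/2m)^2(\kappa_\q-o(1))V(w)k^{d-1}/d!.
\end{equation*}
We apply Lemma \ref{det} at both endpoints. For any finite set of primes
with the same function $a$ we obtain
\begin{equation}\label{key}
u^2\sum_\q\frac{\kappa_\q\log q}{m^2}\leq8g(1+us(a))(h(H)+uB).
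\end{equation}
\par
(i) Take $a=y$, $m=q$ and $u=\varepsilon/(4s(y))$. If the assertion fails,
then $\kappa_\q\geq\varepsilon qs(y)/2$ for all $\q\in P$. So (\ref{key})
gives $W(P)\leq C\varepsilon^{-3}(B+s(y)h(H))$, a contradiction.
\par
(ii) Take $a=z$ and $u=1/(8Qs(y))$. If $s(z)>4Qs(y)$, then
$\kappa_\q\geq s(z)/2$ and $1+us(z)\leq3us(z)$. So (\ref{key}) gives
$\log q\leq48g(B+8Qs(y)h(H))$, a contradiction.
\end{proof}

The next lemma is weaker, but it puts no condition on $h(H)$.

\begin{lemma}\label{half}
Let $H$ and $y$ be as in Lemma \textup{\ref{ineq}}, and let $P$ be a finite
set with $W(P)\geq W_0$. Then
$s_H(y)\leq\frac12\max_{\q\in P}s_H(\sigma_\q y)$.
\end{lemma}
\begin{proof}
We may assume that $W(P)\leq W_0+1$, so that $\sum_P1/q\leq1/6$. Put
$H'=[y]+\sum_P(16/q)[\sigma_\q y]$. Then $h(H')\leq4B$, $s_{H'}(y)\leq1$ and
$s_{H'}(\sigma_\q y)\leq q/16$. Lemma \ref{ineq}(i) with $\varepsilon=1/2$
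gives $s_{H'}(y)\leq1/8$. Hence $7[y]\preceq H'$, that is,
$6[y]\preceq\sum_P(16/q)[\sigma_\q y]$. Now apply $s_H$.
\end{proof}

\section{Finiteness of the transcendence degree}

The aim of this section is to show that the $x_\m$, for integral $\m$,
generate a field of finite transcendence degree. We write
$\langle P\rangle$ for the monoid generated by $P$.

\begin{lemma}\label{closure}
Let $\varepsilon\in(0,1/2]$ be rational, and let $P$ be a finite set with
$W(P)>\max(W_0,2C\varepsilon^{-3}B)$. Extend
$\omega(\q)=\log((1-\varepsilon)q)$ additively to $\langle P\rangle$, and put
$S_t=\{\m\in\langle P\rangle~;~\omega(\m)\leq t\}$. For each admissible $\p$
and all $j\geq1$, the element $x_{\p^j}$ is algebraic over
$K(x_\m~;~\m\in S_t)$ for some $t=j\log p+O(\log2j)$.
\end{lemma}
\begin{proof}
Let $H=\sum_{\m\in S_t}[x_\m]$ and $s=s_H$. Then $h(H)\leq t^{O(1)}$ and
$s(x_\m)\leq1$ on $S_t$. By $O(\log t)$ applications of Lemma \ref{half},
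there is $t'=t-O(\log t)$ such that $s(x_\m)h(H)\leq B$ and $\m P\subset S_t$
whenever $\m\in S_{t'}$. For such $\m$, Lemma \ref{ineq}(i) gives $\q\in P$
with $s(x_\m)\leq e^{-\omega(\q)}s(x_{\m\q})$. Starting from $\m=1$ and
repeating until we leave $S_{t'}$, we get $s(x)\leq e^{-t'}$. Choose $t$ such
that $p^js(x)h(H)\leq B$. Since $\log p>2CB$, Lemma \ref{ineq}(ii) applies.
\end{proof}

\begin{proposition}\label{finitedim}
The field $K(x_\m~;~\m~\mathrm{integral})$ has finite transcendence degree.
\end{proposition}
\begin{proof}
Let $F$ be generated over $K$ by the $x_\m$ for all fractional $\m$. Let
$\Omega\subset\Omega_{F/K}$ be the $F$-span of the $dx_\m$ for integral $\m$.
We must show that $\dim_F\Omega$ is finite. Fix a set $P_0$ as in Lemma
\ref{closure} with $\varepsilon=1/2$. By that lemma the span of the $dx_\m$
with $\m\in\langle P_0\rangle$ is stable under every $\sigma_\p$, so it equals
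$\Omega$.
\par
Let $J\subset P_0$ be maximal such that the $dx_\m$ with
$\m\in\langle J\rangle$ are linearly independent. The skew polynomial ring
$F[\sigma_\q~;~\q\in J]$ is a Noetherian domain. Let $\mathbb{D}$ be its skew
field of fractions and $\mathcal{M}$ the localization of $\Omega$, a left
$\mathbb{D}$-vector space. Every $\sigma_\q$ acts on $\mathbb{D}$ through its
action on $F$, and semilinearly on $\mathcal{M}$. We have $dx\neq0$ in
$\mathcal{M}$. By maximality, for $\q\in P_0\setminus J$ some
$\sigma_\q^idx$ is a $\mathbb{D}$-linear combination of the earlier ones.
Hence $\mathcal{M}$ has finite dimension. If $J$ is empty we are done, so
suppose that $\p_0\in J$.
\par
Give $\mathbb{D}$ the absolute value $e^{\deg}$, where $\deg$ is the degree in
$\sigma_{\p_0}$. It is trivial on $F$ and invariant under every $\sigma_\q$.
Give $\mathcal{M}$ the maximum norm attached to a basis, and put
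\begin{equation*}
r(\q)=\lim_{j\to\infty}\frac1j\log\|\sigma_\q^j\|
=\limsup_{j\to\infty}\frac1j\log\|\sigma_\q^jdx\|.
\end{equation*}
The two expressions agree because finitely many $\sigma_\m dx$ span
$\mathcal{M}$ and the operators commute. Clearly $r(\p_0)=1$. We claim that
\begin{equation}\label{discrete}
r(\q)\in(1/N)\Z\cup\{-\infty\},\qquad N=(\dim\mathcal{M})!.
\end{equation}
Write $v_i=\sigma_\q^idx$, let $v_k=\sum_{i<k}c_iv_i$ be the first linear
relation, and put $\rho=\max|c_i|^{1/(k-i)}$. It suffices to show that
$r(\q)=\log\rho$, and we may assume that $\rho>0$. On the span of the $v_i$ use
the norm $\|\sum_{i<k}b_iv_i\|=\max|b_i|\rho^i$. Then $u_j=\|v_j\|/\rho^j\leq1$
for all $j$, and $u_k=1$. Suppose that $u_j\to0$. Let $j$ be the last index
with $u_j=1$, and $i$ the first with $|c_i|=\rho^{k-i}$. If we apply
$\sigma_\q^{j-i}$ to the relation, the term containing $v_j$ is strictly larger
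than all the others. This is impossible, and (\ref{discrete}) follows.
\par
Let $c$ be the supremum of $r(\p)/\log p$ over all admissible $\p$. Then $c>0$.
For $P$ and $\varepsilon$ as in Lemma \ref{closure}, $dx_{\p^j}$ lies in the
$F$-span of the $dx_\m$ with $\m\in S_t$. Taking norms and letting
$j\to\infty$, we get
\begin{equation}\label{cbound}
c\leq\max_{\q\in P}\frac{r(\q)}{\log((1-\varepsilon)q)}.
\end{equation}
In particular $c$ is finite. If the fractional part of $Nc\log q$ is at least
$1/2$, then $r(\q)\leq c\log q-1/(2N)$ by (\ref{discrete}). The admissible
primes with this property have infinite weight. So we may choose $P$ among
them, with $\varepsilon$ so small that $c|\log(1-\varepsilon)|<1/(2N)$. This
contradicts (\ref{cbound}).
\end{proof}

\section{Finite generation}

We now improve Proposition \ref{finitedim} to finite generation. First we
transfer the congruence (\ref{frob}) to a Gauss valuation.
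\par
Let $\by=(y_1,\ldots,y_e)$, $e\geq1$, be algebraically independent elements of
$\F$, and put $H=\sum[y_i]$. Let $E'\subset\F$ be an extension of $K(\by)$ of
finite degree $n'$. We give each extension $w$ to $E'$ of the Gauss valuation
of $\q$ on $K(\by)$ a \textit{mass}, namely its local degree divided by $n'$.
The total mass is one.

\begin{lemma}\label{gauss}
Let $Q=q^j$, and suppose that $y$ and $z=\sigma_\q^jy$ lie in $E'$. Let $\beta$
be the mass of those $w$ for which $\|z,y^Q\|_w>q^{-1/2}$. Then
\begin{equation*}
\beta^2\log q\leq8g\,h(H)\,(Qs_H(y)+s_H(z)).
\end{equation*}
\end{lemma}
\begin{proof}
Call these $w$ bad, and put $s=Qs_H(y)+s_H(z)$. Normalize $(\mathbb{P}^1)^e$,
over the local ring of $\q$, in $E'$. Let $M_k\subset E'$ be the module of
sections of $kH$ on this normalization, and $R_k=KM_k$. Then
$\dim R_k=n'k^e+O(k^{e-1})$, and $M_k$ consists of the $f\in R_k$ with
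$|f|_w\leq1$ for all $w$. For a fixed large $k_0$, the module $M_k$ is generated
by the set $G$ of products of a basis of $M_{k_0}$ with the monomials of degree
at most $k-k_0$ in each $y_i$. We have $h(G)\leq kh(H)+O(1)$.
\par
Let $\mathcal{N}\subset M_k/qM_k$ consist of the classes with $|f|_w\leq1/q$ for
all bad $w$. These are sections of a subsheaf of generic rank $(1-\beta)n'$ on
the special fibre of $(\mathbb{P}^1)^e$, twisted by $kH$. Hence
$\dim\mathcal{N}\leq(1-\beta+o(1))n'k^e$.
\par
Choose a monic $\varphi\in\Z[X]$ whose reduction modulo $q$ does not vanish at
the reduction of $y$ or $z$ at any $w$. Let $t>0$, let $i\sim tk$ be a multiple
of $\deg\varphi$, and put $u=(\varphi(y)^Q\varphi(z))^{i/\deg\varphi}$. Thus
$|u|_w=\max(1,|y|_w)^{Qi}\max(1,|z|_w)^i$ for all $w$. Let $R'$ be the space of
$f$ such that $fy^az^b\in R_k$ for $0\leq a\leq Qi$ and $0\leq b\leq i$. By
Proposition \ref{nef}(ii), $\dim R'\geq(1-ts-o(1))n'k^e$. The module
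$M_k\cap uR'$ is saturated in $M_k$. So it has a direct summand $uM'$ whose
reduction meets $\mathcal{N}$ only in zero, with
\begin{equation*}
\mathrm{rank}\,M'\geq(\beta-ts-o(1))n'k^e.
\end{equation*}
For $f\in M'$ all the $fy^az^b$ lie in $M_k$. By (\ref{frob}) the element
$f^*=q^{-i}f(z-y^Q)^i$ therefore lies in the lattice $L_\q$ attached to $G$. If
$f\notin qM'$, then $|fu|_w>1/q$ for some bad $w$, and so $|f^*|_w>q^{i/2-1}$.
Consequently $\nu_\q\geq(i/2-1)\,\mathrm{rank}\,M'$. Lemma \ref{det} now gives
$t(\beta-ts)\log q\leq2gh(H)$. Take $t=\beta/(2s)$, or let $t\to\infty$ if $s=0$.
\end{proof}

The field $K(\by)$ has a product formula (\cite[$\S$3]{Moriwaki}). Its places
are the Gauss valuations, the points of the unit torus over the infinite places
of $K$, and the prime divisors weighted by their Mahler measures. Let
$h_\by$ be the resulting height on the algebraic closure of $K(\by)$. It is
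invariant under conjugation over $K(\by)$. If $\Psi(\by,Z)$ is the irreducible
polynomial of $z$, then $h_\by(z)=\mathrm{M}(\Psi)/\deg_Z\Psi$, where
$\mathrm{M}(\Psi)$ is the normalized logarithmic Mahler measure, summed over the
places of $K$.

\begin{proposition}\label{zhang}
If $z\in\F$ is algebraic over $K(\by)$, then
$h_\by(z)\leq(1+s_H(z))(h(H)+h(z))$.
\end{proposition}
\begin{proof}
Consider the hypersurface $\Psi=0$ in $(\mathbb{P}^1)^{e+1}$, with the sum of the
Weil heights of the coordinates. Its height is $(e+1)!\,\mathrm{M}(\Psi)$
(\cite[$\S$7]{Maillot}), and its degree is $e!\,(1+s_H(z))\deg_Z\Psi$. By Zhang's
inequality (\cite[Theorem 1.10]{Zhang}) the essential minimum is at least the
height divided by $e+1$ times the degree. The components of $(\by,z)$ avoid any
given proper closed subset for most $n$, so the essential minimum is at most
$h(H)+h(z)$.
\end{proof}

\begin{proposition}\label{fingen}
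After enlarging $Q_0$, the field
\begin{equation*}
E=K(x_\m~;~\m~\mathrm{integral})
\end{equation*}
is finitely generated over $K$.
\end{proposition}
\begin{proof}
Let $d$ be the transcendence degree in Proposition \ref{finitedim}. Choose $A$
such that for all large $Q$ the set $P$ of admissible $\p$ with
$Q/A\leq p\leq Q/2$ has weight greater than $8CB(1+d^2)$. We claim that there is
$Q_1\geq Q_0$ such that
\begin{equation}\label{frontier}
x_{\q^j}\in K(x,~x_\p~;~\p\in P)\quad\textrm{if}~q\geq Q_1~\textrm{and}~
Q=q^j\geq AQ_1.
\end{equation}
Among $x$ and the $x_\p$ choose a transcendence basis $\by$ of this field over
which the field has the largest degree. Put $H=\sum[y_i]$ and $s=s_H$. The number
$s(x_\p)$ is a sum of at most $d$ ratios, each being the degree over $\by$ with
one member replaced by $x_\p$ (or zero), divided by the degree over $\by$. Hence
$s(x_\p)\leq d$, and likewise $s(x)\leq d$. Also $h(H)\leq dB$. Lemma
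\ref{ineq}(i) gives $s(x)\leq2dA/Q$. For large $Q_1$, Lemma \ref{ineq}(ii) then
shows that $z=x_{\q^j}$ satisfies $s(z)\leq8dA$. So $h_\by(z)$ is bounded in terms
of $d$, $A$ and $B$ by Proposition \ref{zhang}. For large $Q_1$, Lemma \ref{gauss}
with $y=x$ gives $\beta\leq1/4$.
\par
Suppose that $z'\neq z$ is a conjugate of $z$ over $K(\by,x)$. In a Galois closure
over $K(\by)$, the valuations with $\|z,x^Q\|_w\leq q^{-1/2}$ have mass at least
$3/4$, and the same holds for $z'$. So $\|z,z'\|_w\leq q^{-1/2}$ on mass at least
$1/2$. Liouville's inequality for $h_\by$ gives
\begin{equation*}
(\log q)/(4g)\leq2h_\by(z)+\log2,
\end{equation*}
which is false for large $Q_1$. This proves (\ref{frontier}).
\par
Now replace $Q_0$ by $Q_1$. If $\m=\q^j\n$ with $q^j\geq AQ_1$, we apply
$\sigma_\n$ to (\ref{frontier}) and express $x_\m$ by elements $x_{\m'}$ with $\m'$
of smaller norm. Only finitely many $\m$ have no such factor.
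\end{proof}

From now on admissibility refers to the enlarged $Q_0$, and $d$ is the
transcendence degree of $E$. Each $\sigma_\q$ maps $E$ onto a subfield of finite
index. So every $x_\m$ with $\m$ fractional is algebraic over $E$.

\begin{lemma}\label{expand}
Let $S$ be a finite set of elements $x_\m$ which generates $E$, and let
$H=\sum_{a\in S}[a]$. Then $2H\preceq\sigma_\m H$ for some integral $\m$.
\end{lemma}
\begin{proof}
Put $\|\m\|=\inf\{t~;~\sigma_\m H\preceq tH\}$. This function is finite and
submultiplicative. We first show that $\|\q^{\pm1}\|\leq q^c$ with $c$ independent
of $\q$. Fix $P_0$ with $W(P_0)\geq W_0$, and let $H_j$ be the sum of the
$\sigma_\n H$ over the products $\n$ of at most $j$ members of $P_0$. Then
$h(H_j)\leq j^{O(1)}$, and $s_{H_j}(a)\leq2^{-j}$ for $a\in S$ by Lemma \ref{half}.
For a suitable $j=O(\log q)$, Lemma \ref{ineq}(ii) gives
$s_{H_j}(\sigma_\q H)<1$. Thus $\sigma_\q H\preceq H_j\preceq q^{O(1)}H$. Since
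$(\sigma_\q H)^d\geq H^d$ on a model of $E$, we also have
$\|\q^{-1}\|\leq s_{\sigma_\q H}(H)\leq d\|\q\|^{d-1}$.
\par
Let $P$ be a finite set, $\m=\prod_{\q\in P}\q^{\lfloor k/q\rfloor}$, and
$f(\n)=\max_{a\in S}s_H(\sigma_\n^{-1}a)$. If the prime divisors of an integral
$\n$ have weight at least $W_0$, Lemma \ref{half} gives $f(\n)\leq f(\n/\q)/2$ for
some $\q\mid\n$. Starting from $\m$, we reach in this way a divisor $\n$ whose
prime divisors have weight less than $W_0$. Its norm is at most $e^{kW_0}$, so it
has at most $kW_0$ prime factors and $f(\n)\leq d\,e^{ckW_0}$. Therefore
\begin{equation*}
\log f(\m)\leq-k\log2\sum_{\q\in P}1/q+(c+1)kW_0+O(1).
\end{equation*}
Choose $P$ with $\sum_P1/q$ large, and then $k$ large. We get
$s_H(\sigma_\m^{-1}H)<1/2$, and the lemma follows.
\end{proof}

\section{Frobenius lifts}

Here we show that the $\sigma_\q$ are Frobenius lifts on one fixed open subset of a
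model of $E$.
\par
Let $K'\subset K^\ab$ be the algebraic closure of $K$ in $E$. Choose a projective
model $X\subset\mathbb{P}^N_{K'}$ of $E$ with hyperplane class $\mathcal{L}$. If
$\q$ splits completely in $K'$, then $\sigma_\q$ defines a dominant rational
self-map $\phi_\q$ of $X$, and these maps commute. Let $\phi$ be the map defined by
$\sigma_\m$, where $\m$ is a power of the ideal in Lemma \ref{expand}. We choose the
power so that $\sigma_\m$ fixes $K'$ and
\begin{equation}\label{big}
2(\deg X)\,\mathcal{L}\preceq\phi^*\mathcal{L}.
\end{equation}
Let $U\subset X$ be a smooth affine dense open subset on which $x$ is regular. We
spread it out to a smooth scheme $\UU=\mathrm{Spec}\,\mathcal{A}$, with
geometrically integral fibres, over a localization of $\OO_{K'}$.

\begin{proposition}\label{lifts}
We can choose $U$ with the following properties.
\begin{itemize}
\item[(i)] $\phi$ is regular on $U$, and $h(\phi(z))\geq2h(z)-O(1)$ for
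$z\in U(\overline{K})$.
\item[(ii)] For all but finitely many admissible $\q$ which split completely in
$K'$, and each $\q'\mid\q$, the map $\phi_\q$ is regular at every point of the fibre
$\UU_{\q'}$ and induces the Frobenius map on it. Moreover $q^{-1}d\phi_\q$ is
invertible along this fibre.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) holds on a dense open set by (\ref{big}). For (ii) we first consider the
generic points of the fibres. Let $\mathcal{W}$ be the set of valuations of $E$
defined by the fibres above $\q$, and fix a transcendence basis $\by$ of $E$. For all
but finitely many $\q$, the set $\mathcal{W}$ consists of the extensions of the Gauss
valuation of $K(\by)$, and also of those of $K(\sigma_\m\by)$. So a valuation $w$
lies in $\mathcal{W}$ if and only if $w\circ\sigma_\m$ does. By induction
$\mathcal{W}$ is the set of extensions of the Gauss valuation of
$K(\sigma_\m^k\by)$ for every $k$. Each of its members has mass $1/[K':K]$.
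\par
The height of $H_k=\sum[\sigma_\m^ky_i]$ does not depend on $k$, while
$s_{H_k}(y)\to0$ for each $y\in E$ by Lemma \ref{expand}. Hence Lemma \ref{gauss}
gives $\|\sigma_\q y,y^q\|_w<1$ for all $y\in E$ and $w\in\mathcal{W}$. Thus $\phi_\q$
lifts Frobenius at the generic point of $\UU_{\q'}$. In \'etale coordinates,
$\theta=q^{-1}d\phi_\q$ sends $dt_i$ to $t_i^{q-1}dt_i$ plus an exact form. The Cartier
operator sends the exterior product of these forms to $dt_1\wedge\cdots\wedge dt_d$. So
$\det\theta\neq0$ on the fibre.
\par
Call a prime divisor $D$ of $\UU_{\q'}$ \textit{good} if
$\sigma_\q\mathcal{A}\subset\OO_{\UU,D}$ and $\det\theta$ does not vanish along $D$. In
that case $\sigma_\q$ preserves $\OO_{\UU,D}$. The other divisors are finite in number.
Since $\UU$ is regular, (ii) holds outside their union $\mathcal{D}$.
\par
Choose dense open sets $V,V'\subset U$ such that $\phi:V'\to V$ is finite \'etale, say of
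degree $\Delta$, and spread them out. Suppose that $D$ meets $V$ and that a component
$D'$ of $\phi^{-1}(D\cap V)$ is good. The map $\OO_{\UU,D}\to\OO_{\UU,D'}$ is faithfully
flat and \'etale, and $\phi$ commutes with $\phi_\q$. So $D$ is good. In other words,
\begin{equation}\label{invariant}
\phi^{-1}(\mathcal{D}\cap V)\subset\mathcal{D}.
\end{equation}
\par
Consider any reduced divisor $\mathcal{D}$ satisfying (\ref{invariant}), on the geometric
generic fibre or on a geometric fibre of large characteristic. Let $\mathcal{D}_V$ be the
union of its components which meet $V$, so that
$\deg\mathcal{D}\leq\deg\mathcal{D}_V+O(1)$. A hypersurface of degree $\deg\mathcal{D}$
contains $\mathcal{D}$ but not $X$. We intersect it with $(\phi^*\mathcal{L})^{d-1}$ on the
graph of $\phi$. By (\ref{invariant}) and (\ref{big}) we get
\begin{equation*}
\Delta\deg\mathcal{D}_V\leq(\deg\mathcal{D})\,\mathcal{L}\cdot(\phi^*\mathcal{L})^{d-1}
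\leq(\Delta/2)\deg\mathcal{D}.
\end{equation*}
So $\deg\mathcal{D}$ is bounded by a constant $c$. As (\ref{invariant}) is preserved by
unions, there is a largest such divisor $\mathcal{D}_0$ over $\overline{K}$, and it is
defined over $K'$. That every divisor of degree at most $c$ satisfying (\ref{invariant})
lies in $\mathcal{D}_0$ is a first-order statement. It therefore holds on all but finitely
many geometric fibres. Now shrink $U$ so as to avoid $\mathcal{D}_0$.
\end{proof}

Let $\mathcal{P}$ be the set of $z\in U(\overline{K})$ whose forward orbit under $\phi$ is a
finite subset of $U$. By Proposition \ref{lifts}(i), applied to a point of largest height
in the orbit, $\mathcal{P}$ has bounded height.

\begin{lemma}\label{action}
Let $K_1/K'$ be a finite extension and $z\in\mathcal{P}$. Let $\q_1$ be a prime of $K_1$ of
degree one above an admissible $\q$. Assume that
\begin{itemize}
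\item[(i)] $q$ is large in terms of $K_1$ and $z$, or
\item[(ii)] $q$ is large in terms of $K_1$, and $K_1(z)/K_1$ is abelian and unramified at
$\q_1$.
\end{itemize}
Then $\phi_\q$ is regular at $z$, and every Frobenius element above $\q_1$ sends $z$ to
$\phi_\q(z)$.
\end{lemma}
\begin{proof}
In case (i) every point of the orbit of $z$ is integral on $\UU$ at all places above $\q_1$.
In case (ii) its coordinates have bounded height and $q$ is a uniformizer. So each point of
the orbit is integral except at a proportion $O(1/\log q)$ of these places. In both cases
Proposition \ref{lifts}(ii) shows that $\phi_\q$ is regular on the orbit and maps it into
$U$. Since $\phi_\q$ commutes with $\phi$, we have $\phi_\q(z)\in\mathcal{P}$.
\par
At each place where $z$ is integral, $\phi_\q(z)$ is congruent to the Frobenius conjugate of
$z$. In case (i) both points lie in a finite set independent of $\q$, by Northcott's theorem,
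so they are equal. In case (ii) they have bounded height and are congruent modulo $q$ at half
of the places above $\q_1$, so they are equal by Liouville's inequality.
\end{proof}

\section{A reciprocity law}

In this section we determine the Galois action on the numbers $\alpha_n$ from the derivatives
of the maps $\phi_\q$.
\par
For most $n$, taking $n$-th components of generators of $\mathcal{A}$ defines a point
$\xi_n\in U(K^\ab)$ with $x(\xi_n)=\alpha_n$ and $\phi(\xi_n)=\sigma_\m\xi_n$. The orbit of
$\xi_n$ then consists of conjugates of $\xi_n$ over $K'$, so $\xi_n\in\mathcal{P}$. Fix one of
these points, call it $z_0$, and put $K_1=K'(z_0)\subset K^\ab$.
\par
Let $\Sigma_1$ be the set of primes $\q_1$ of $K_1$ of degree one above admissible primes $\q$.
We discard the primes above finitely many rational primes whenever this is convenient. The set
$\Sigma_1$ has density one. By Lemma \ref{action}(i), $\phi_\q$ fixes each point in the orbit of
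$z_0$. Let $\lambda(\q_1)$ be its derivative at $z_0$. This is a matrix over $K_1$ which depends
only on $\q$.

\begin{proposition}\label{rep}
There are a prime $\ell$, an embedding $K_1\to\Q_\ell$ and a continuous, finitely ramified
representation $\rho:\Gal(K_1^\ab/K_1)\to\mathrm{GL}_d(\Z_\ell)$ which sends the Frobenius
element of $\q_1$ to $\lambda(\q_1)$ for all but finitely many $\q_1\in\Sigma_1$. Two products of
the corresponding maps $\phi_\q$ are equal if they have the same derivative at $z_0$.
\end{proposition}
\begin{proof}
Choose $\mathfrak{l}\in\Sigma_1$, of norm $\ell$, at which the orbit of $z_0$ is integral, and
let $\psi$ be the corresponding Frobenius lift. We work over the completion $\Z_\ell$ at
$\mathfrak{l}$. Let $\mathcal{R}=\Z_\ell[[t_1,\ldots,t_d]]$ be the complete local ring at the
reduction of $z_0$, with $t(z_0)=0$. Then $\psi^*t_i\equiv t_i^\ell\pmod\ell$, and
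$\ell^{-1}d\psi$ is invertible over $\mathcal{R}$.
\par
We claim that if $\gamma$ is $\phi$ or one of the $\phi_\q$, and $z$ is in the orbit of $z_0$,
then $\gamma$ maps the residue disc of $z$ into that of $\gamma(z)$ by integral power series.
Let $\mathbb{B}$, $\mathbb{B}'$ be these discs as Berkovich spaces. Let $\mathbb{B}^*$ be the part
of $\mathbb{B}$ where $\gamma$ is regular. It is connected, and the set of $b\in\mathbb{B}^*$ with
$\gamma(b)\in\mathbb{B}'$ is open and nonempty. If $b$ is in its closure, then $\gamma(b)$ lies in
the affinoid of integral points of $\UU$, on which $\psi$ acts. Since $\psi^k(b)$ tends to $z$, the
point $\psi^k(\gamma(b))=\gamma(\psi^k(b))$ lies in $\mathbb{B}'$ for large $k$. As $\psi$ reduces
to Frobenius, $\gamma(b)\in\mathbb{B}'$. So $\gamma(\mathbb{B}^*)\subset\mathbb{B}'$, and the claim
follows from the Riemann extension theorem for bounded functions.
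\par
An automorphism of $\mathcal{R}$ which fixes the origin and commutes with $\psi$ is determined by
its derivative. Indeed, suppose that it is $t+f(t)+\cdots$ with $f$ homogeneous of degree $j\geq2$.
Write $\ell\theta$ for the derivative of $\psi$ at the origin. Then
$\ell\theta f(t)=\ell^jf(\theta t)$, and comparison of norms gives $f=0$.
\par
The scheme $Z_k=\mathrm{Spec}\,\mathcal{R}/(\psi^{k*}t_1,\ldots,\psi^{k*}t_d)$ is finite and flat
over $\Z_\ell$, with \'etale generic fibre. Its geometric generic points are isolated points of
$\psi^{-k}(z_0)$, so they are algebraic. By the claim, $\phi$ permutes the schemes of this kind
attached to the orbit of $z_0$, so these points lie in $\mathcal{P}$. The claim also shows that the
$\phi_\q$ act on $Z_k$. By Lemma \ref{action}(i) and Chebotarev's theorem, each element of
$\Gal(\overline{K}/K_1)$ acts on the points of $Z_k$ as some $\phi_\q$ does. It therefore defines an
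automorphism of the scheme $Z_k$, and these automorphisms commute.
\par
Since $\mathcal{R}$ is the inverse limit of the rings of the $Z_k$, we obtain an action of
$\Gal(K_1^\ab/K_1)$ on $\mathcal{R}$ which fixes the origin and commutes with $\psi$. Let $\rho$ be
its derivative. The action on $Z_k$ determines $\rho$ modulo $\ell^k$, and $\rho$ determines the
action on all the $Z_k$. An inertia group away from $\ell$ has finite image under $\rho$ by class
field theory, and the kernel of reduction modulo $\ell^2$ has no torsion. So $\rho$, and with it all
the $Z_k$, are unramified outside a fixed finite set. Lemma \ref{action}(ii) now shows that, for all
but finitely many $\q_1$, the Frobenius element acts as $\phi_\q$ on every $Z_k$, hence on
$\mathcal{R}$. Both assertions follow.
\end{proof}

We extend $\lambda$ multiplicatively to ideals, and regard $\rho$ as a function on ideles. We need
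the following theorem of Waldschmidt and Masser.

\begin{proposition}\label{WM}
Suppose that an $m\times n$ matrix of $\ell$-adic logarithms of algebraic numbers has rank less than
$mn/(m+n)$. Then invertible rational row and column operations produce a zero block of size
$m'\times n'$ with $m'/m+n'/n>1$.
\end{proposition}
\begin{proof}
See \cite{Waldschmidt} or \cite{Dasgupta}.
\end{proof}

Let $T_1\subset\Res_{K_1/\Q}\mathbb{G}_m$ be the inverse image of $T$ under the norm
$\mathrm{N}=\mathrm{N}_{K_1/K}$. It is a torus.

\begin{lemma}\label{kills}
The representation $\rho$ is trivial on an open subgroup of $T_1(\Z_\ell)$.
\end{lemma}
\begin{proof}
Let $\tau$ run over the $m$ embeddings of $K_1$ in $\overline{\Q}_\ell$. There are commuting matrices
$\Lambda_\tau$ such that $\log\rho(u^{-1})=\sum\Lambda_\tau\log\tau(u)$ for
$u\in(\OO_{K_1}\otimes\Z_\ell)^*$. By reciprocity, applied to a power of $a$, we have
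\begin{equation}\label{logs}
\log\lambda(a\OO_{K_1})=\sum_\tau\Lambda_\tau\log\tau(a)
\end{equation}
for every $a\in K_1^*$ whose ideal is supported on $\Sigma_1$. Choose infinitely many members of
$\Sigma_1$ above distinct rational primes which split completely in $K_1$, and a generator $a_i$ of a
power of each. The numbers $\log\tau(a_i)$, for all $\tau$ and $i$, are linearly independent over
$\Q$. Let $\Gamma$ be the group generated by the $a_i$. By Proposition \ref{WM}:
\begin{itemize}
\item[($*$)] A linear form $\sum c_\tau\log\tau(a)$ which vanishes on a subgroup of $\Gamma$ of rank
greater than $m^2$ has $c=0$.
\end{itemize}
The nilpotent part of the left side of (\ref{logs}) is additive in $a$ and has entries in $K_1$. So it
vanishes on a subgroup of infinite rank, and ($*$) shows that the $\Lambda_\tau$ are semisimple.
\par
A common eigenvector gives an identity $\log\chi(a)=\sum c_\tau\log\tau(a)$ with $\chi(a)$ algebraic.
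Form the matrix with the $m+1$ rows $\log\tau$ and $\log\chi$, evaluated at $a_1,\ldots,a_n$ for large
$n$. It has rank at most $m$, so Proposition \ref{WM} applies. By linear independence $m'\leq m$, and
hence $n'>n/(m+1)$. Thus a nonzero rational combination of the rows vanishes on a subgroup of rank
$n'$. It must involve $\log\chi$, again by linear independence. By ($*$) all the $c_\tau$ are rational.
\par
The left side of (\ref{logs}) is invariant under $\Gal(K_1/K)$. So by ($*$), $c_\tau$ depends only on
the restriction of $\tau$ to $K$. A multiple of $c$ therefore defines a character
$\chi_0\circ\mathrm{N}$, with $\chi_0$ a character of $\Res_{K/\Q}\mathbb{G}_m$. Applying (\ref{logs})
to units, we see that $\chi_0$ is trivial on a subgroup of finite index in $\OO_K^*$, hence on $T$. So
$\log\rho$ vanishes on $T_1(\Z_\ell)$.
\end{proof}

\begin{proposition}\label{fixed}
There is an open subgroup of $T(\widehat{\Z})$ which fixes $\alpha_n$ for most $n$.
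\end{proposition}
\begin{proof}
Let $\widetilde{K}\supset K_1$ be a totally complex finite Galois extension of $\Q$. It splits $T_1$,
so $\Pi=\Res_{\widetilde{K}/\Q}T_1$ is a power of $\Res_{\widetilde{K}/\Q}\mathbb{G}_m$. Let
$\pi:\Pi\to T_1$ be the norm. Both $\pi$ and $\mathrm{N}:T_1\to T$ are surjective on cocharacters, so
they have connected kernels. By Lang's theorem and Hensel's lemma,
$\mathrm{N}\pi:\Pi(\widehat{\Z})\to T(\widehat{\Z})$ is an open map. By Lemma \ref{kills} there is an
open subgroup $\mathcal{V}=\prod_p\mathcal{V}_p$ of $\Pi(\widehat{\Z})$ with
$\rho(\pi\mathcal{V})=1$. We show that $\mathrm{N}\pi\mathcal{V}$ fixes $\alpha_n$ for every $n$ for
which $\xi_n$ was defined above.
\par
Let $u\in\mathcal{V}$. Let $S$ be a finite set of rational primes containing $\ell$, those with
$\mathcal{V}_p\neq\Pi(\Z_p)$, and those above which $\rho$ or $K_1(\xi_n)/K_1$ ramifies. By
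Chebotarev's theorem we can choose $b\in\Pi(\Q)$ as close to $u$ at $S$ as we wish, such that its
coordinates generate primes of $\widetilde{K}$ of degree one above large members of $\Sigma$. Then
$a=\pi(b)\in K_1^*$ is totally positive, and its ideal $\mathfrak{a}$ is supported on $\Sigma_1$. By
reciprocity, $\lambda(\mathfrak{a})=1$, and the Artin symbol of $\mathfrak{a}$ acts on $\xi_n$ as
$\pi(u)^{-1}$.
\par
By Proposition \ref{rep}, the products of the maps $\phi_\q$ attached to the numerator and to the
denominator of $\mathfrak{a}$ are equal. Lemma \ref{action}(i), applied to the conjugates of $\xi_n$,
shows that the Artin symbol of $\mathfrak{a}$ fixes $\xi_n$. Hence $\pi(u)$ fixes $\xi_n$, and
$\mathrm{N}\pi(u)$ fixes $\alpha_n$.
\end{proof}

\section{Ray class invariants}

We can now prove the results announced in the introduction.

\begin{theorem}\label{main}
Let $K$ be a number field and $B\geq1$.
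\begin{itemize}
\item[(i)] Let $\Sigma$ be a set of prime numbers of natural density one. There are a finite set
$S\subset\Sigma$ and a finite extension of $K^\cm$ which contains every $\alpha\in K^\ab$ such that
$h(\alpha)\leq B$ and $K(\alpha)/K$ is unramified above $S$.
\item[(ii)] There is a positive integer $N_0$ such that, for every modulus $\f$ prime to $N_0$, every
element of $K_\f$ of height at most $B$ lies in $K^\cm$. If $K$ has no CM subfield, these elements lie
in $H^+\Q^\ab$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal{V}_n$ be the group of elements of $T(\widehat{\Z})$ congruent to $1$ modulo $n!$. Its
fixed field is finite over $K^\cm$. Suppose that for every $n$ there is $\alpha_n\in K^\ab$ of height
at most $B$, unramified above the first $n$ members of $\Sigma$, which $\mathcal{V}_n$ does not fix. By
Proposition \ref{fixed} one open subgroup fixes $\alpha_n$ for infinitely many $n$. It contains
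$\mathcal{V}_n$ for large $n$, a contradiction. So for some $n$ the group $\mathcal{V}_n$ fixes all the
numbers in question. This proves (i).
\par
For (ii) let $\Sigma$ be the set of all primes, and let $N_0$ be divisible by $n!$ and by the members of
$S$. If $\f$ is prime to $N_0$, then $T(\Z_p)$ acts trivially on $K_\f$ for $p\mid N_0$. These groups and
$\mathcal{V}_n$ generate $T(\widehat{\Z})$. The last assertion is (\ref{nocm}).
\end{proof}

\begin{theorem}\label{converse}
For a number field $K$ the following are equivalent.
\begin{itemize}
\item[(i)] There is $B$ such that every $K_{(N)}$ is generated over $K$ by numbers of height at most $B$.
\item[(ii)] There is $B$ such that this holds for all sufficiently large primes $N$.
\item[(iii)] $K$ is $\Q$ or an imaginary quadratic field.
\end{itemize}
\end{theorem}
\begin{proof}
Over $\Q$ the numbers $2\cos(2\pi/N)$ have bounded height. Over an imaginary quadratic field, Hasse's
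generators are a fixed singular modulus and the values of a fixed rational function at torsion points of
a fixed elliptic curve. So (iii) implies (i), which implies (ii).
\par
If (iii) fails, then $\OO_K^*$ is infinite and $T\neq1$. Let $p$ be a large prime which splits completely
in the field generated over $K$ by the square roots of all units. Then $T$ splits over $\Q_p$. The value
$u\in T(\Z_p)$ of a primitive cocharacter at a quadratic nonresidue is not a square in $(\OO_K/p)^*$,
whereas every global unit is a square there. Hence $u$ acts nontrivially on $K_{(p)}$, so
$K_{(p)}\not\subset K^\cm$. By Theorem \ref{main}(ii), condition (ii) fails.
\end{proof}

\begin{corollary}\label{northcott}
Let $L/K$ be an abelian extension ramified at finitely many primes, with $L\cap K^\cm$ finite over $K$.
Then $L$ has the Northcott property. This applies to every $\Z_\ell$-extension not contained in $K^\cm$,
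and hence to every noncyclotomic $\Z_\ell$-extension of a field without CM subfields.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main}(i) with a set $\Sigma$ which avoids the ramified primes. The elements of $L$ of
height at most $B$ lie in a finite extension of $L\cap K^\cm$, so they are finite in number by
Northcott's theorem. The last case follows from (\ref{nocm}).
\end{proof}

\begin{remark}\label{limits}
\begin{itemize}
\item[(i)] The set $S$ and the integer $N_0$ come from a compactness argument. The proof gives no rate at
which the heights of generators grow.
\item[(ii)] We expect Theorem \ref{main}(i) to hold with $S$ empty, but we have not proved this. The
congruence (\ref{frob}) is not available at a ramified prime. Theorem \ref{converse} is not affected,
since the generators of $K_{(N)}$ lie in $K_{(N)}$.
\end{itemize}
\end{remark}

We end with an example over a real quadratic field.

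\begin{example}
Let $K=\Q(\sqrt5)$. Its narrow class number is one, so $K^\cm=\Q^\ab$. Let $\p$ be a prime of $K$ above a
split prime $p$, and let $L_\p$ be the narrow ray class field modulo $\p$. The field $L_\p\cap\Q^\ab$ is
Galois over $\Q$ and unramified over $K$ at the conjugate of $\p$. So it is unramified over $K$ at all
finite primes, and equals $K$. By Theorem \ref{main}(ii),
\begin{equation*}
\inf\{h(\alpha)~;~\alpha\in L_\p\setminus K\}\longrightarrow\infty\quad\textrm{as}~p\to\infty.
\end{equation*}
This applies in particular to any Stark unit which generates a subfield of $L_\p$ larger than $K$. The
discriminant bound of \cite{Silverman} yields the same conclusion only for subfields of degree
$o(\log p)$. Over an imaginary quadratic field, on the other hand, the corresponding fields all have
generators of bounded height.
\end{example}

\end{document}
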